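\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usetikzlibrary{arrows,shapes.geometric}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Hg}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathit{val}}
\newcommand{\front}{\mathsf{front}}
\newcommand{\back}{\mathsf{back}}
\newcommand{\hub}{\mathsf{hub}}
\newcommand{\post}{\mathsf{post}}
\newenvironment{pf}[1]{\par\medskip\noindent\textbf{Proof of #1.}\ }{\qed\par}

\title{Fair Punishments and Subgame Perfection in Stochastic Games with $\omega$-Regular Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Fair Punishments and Subgame Perfection in Stochastic Games}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study finite turn-based stochastic games in which each of several players maximizes the probability of an $\omega$-regular objective. Without chance moves, these games always have a subgame-perfect equilibrium. We ask whether, with chance moves, they still have a subgame-perfect $\eps$-equilibrium for every $\eps>0$. The answer is negative. We give a counterexample with a B\"uchi and a co-B\"uchi player, and another with a B\"uchi, a safety and a reachability player. We then prove that these are the only obstructions: if a tuple of $\omega$-regular objectives can express neither combination, then every game with these objectives has finite-memory subgame-perfect $\eps$-equilibria, and they can be computed. For instance, B\"uchi objectives guarantee existence for two players but not for three. The existence proof punishes deviators with fair strategies. It extends to several players an argument that Castro, D'Argenio, Demasi and Putruele devised for zero-sum games against fair adversaries.
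\end{abstract}

\section{Introduction}\label{sec:intro}

Games on graphs are a standard model for the synthesis of reactive systems. When a system consists of several components, each with its own specification, the game is not zero-sum, and one looks for a behavior from which no component wishes to depart. Nash equilibria are a weak answer, because they may rest on threats that nobody would carry out. A \emph{subgame-perfect equilibrium} (SPE) excludes such threats by requiring equilibrium after every history. An \emph{$\eps$-SPE} allows each player, after every history, to gain at most $\eps$ by deviating.

We consider finite turn-based games with chance moves, where every player maximizes the probability of an $\omega$-regular objective. These games always have Nash equilibria \cite{CMJ04,UW11}. Ummels \cite{Ummels06} proved that they have SPEs when there are no chance moves. With chance moves exact SPEs may fail to exist \cite{SV03}, so the natural question is whether $\eps$-SPEs exist for every $\eps>0$. Flesch et al.\ \cite{FKSV10} answered it affirmatively for reachability objectives. To our knowledge, it has remained open for $\omega$-regular objectives, and already for B\"uchi objectives.

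The difficulty is that a punishment has to be acceptable to those who inflict it. If their payoffs depend on the game coming to an end, they cannot keep the deviator in a losing loop forever. Castro et al.\ \cite{CDDP22} met a similar constraint in zero-sum games with total rewards, where the minimizer must play fairly and fairness makes the game stop. Their key step is to discard the moves that do not preserve the value, and to prove that what remains is still stopping under fairness. Following shortest paths in the remaining game is then optimal. We carry this argument over to several players. The value is replaced by the lowest payoff to which a player can credibly be held, and the punishers play the role of the fair adversary. The places where the argument breaks turn out to contain counterexamples.

Our contributions are these: (1) we show that stochastic games with $\omega$-regular objectives need not have $\eps$-SPEs, even with two players, and even with three B\"uchi players; (2) we introduce \emph{tame} games, defined by a condition on end components, and prove that they have finite-memory $\eps$-SPEs; (3) we determine exactly which tuples of $\omega$-regular objectives guarantee $\eps$-SPEs; and (4) we show that in all these cases an $\eps$-SPE can be computed.

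Section~\ref{sec:example} presents the two counterexamples, and Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:tame} proves the existence theorem for tame games, from which Section~\ref{sec:class} derives the classification. Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:concl} lists open questions. The proofs omitted from the main text are given in full in the Appendix.

\section{The Courier vs.\ the Dispatcher (A Motivating Example)}\label{sec:example}

A courier robot (Player~1) works in a yard with two gates. From the hub, a dispatcher (Player~2) sends it to the front gate or to the back gate. At a gate, the courier either returns to the hub or attempts its delivery, which ends the game. An attempt succeeds with probability $3/4$ at the front and $1/4$ at the back. Both players win if it succeeds, and both lose otherwise. If no attempt is ever made, the courier wins when it visits the front gate (where it recharges) infinitely often, and the dispatcher wins when it does not. This is the game $\G_A$ of Fig.~\ref{fig:games}. The courier has a B\"uchi objective and the dispatcher a co-B\"uchi objective.

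\begin{figure}[t]
\centering
\begin{tikzpicture}[->,>=stealth',font=\scriptsize,
 one/.style={draw,circle,minimum size=8mm,inner sep=0pt},
 two/.style={draw,rectangle,minimum size=7mm},
 three/.style={draw,diamond,inner sep=1pt}]
\node[one] (b) at (-1.6,0) {$\back$};
\node[two] (h) at (0,0) {$\hub$};
\node[one] (f) at (1.6,0) {$\front$};
\node (tb) at (-1.6,-1.4) {$(\frac14,\frac14)$};
\node (tf) at (1.6,-1.4) {$(\frac34,\frac34)$};
\node at (0,-1.4) {$\G_A$};
\path (h) edge[bend left=20] (b) (b) edge[bend left=20] (h)
      (h) edge[bend left=20] (f) (f) edge[bend left=20] (h)
      (b) edge node[left]{$e_2$} (tb) (f) edge node[right]{$e_1$} (tf);
\begin{scope}[xshift=5.6cm]
\node[one] (b2) at (-1.6,0) {$\back$};
\node[two] (h2) at (0,0) {$\hub$};
\node[three] (p2) at (1.8,0) {$\post$};
\node[one] (f2) at (0.9,1.3) {$\front$};
\node (t1) at (2.9,1.3) {$(\frac23,1,1)$};
\node (t2) at (-1.6,-1.4) {$(\frac13,\frac12,1)$};
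\node (t3) at (1.8,-1.4) {$(1,0,\frac12)$};
\node at (0,-1.4) {$\G_B$};
\path (h2) edge[bend left=20] (b2) (b2) edge[bend left=20] (h2)
      (h2) edge (p2) (p2) edge (f2) (f2) edge (h2)
      (f2) edge node[above]{$e_1$} (t1) (b2) edge node[left]{$e_2$} (t2)
      (p2) edge node[right]{$e_3$} (t3);
\end{scope}
\end{tikzpicture}
\caption{Circles, squares and the diamond belong to Players 1, 2 and 3. The actions $e_k$ end the game with the winning probabilities shown. Player~1 wins an infinite play iff it visits $\front$ infinitely often. In $\G_A$, Player~2 wins exactly the other infinite plays. In $\G_B$, Player~2 wins all infinite plays and Player~3 none.}\label{fig:games}
\end{figure}

Each player can secure $1/4$, and no infinite play satisfies both. Hence in equilibrium the game must end, whatever has happened so far. Among the ways of ending, both players prefer the front gate, so the dispatcher keeps sending the courier there. But then the courier does better by never delivering, since it recharges infinitely often and wins for sure. The dispatcher could punish it by choosing the back gate forever, and this threat is not credible.

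The game $\G_B$ adds a guard (Player~3) at a post on the way to the front gate. The dispatcher now has a safety objective and the guard a reachability objective. Section~\ref{sec:class} shows that neither game has an $\eps$-SPE for small $\eps$.

\section{Preliminaries}\label{sec:prelim}

A \emph{game} $\G$ has a finite set $N$ of players, a finite set $S$ of \emph{states} partitioned into $(S_i)_{i\in N}$, and a finite set $T$ of \emph{terminals}. We write $\iota(s)$ for the owner of $s$. Each state $s$ has a finite nonempty set $A(s)$ of \emph{actions}. These sets are disjoint, and $A$ is their union. Each action $a$ has a distribution $p_a$ on $S\cup T$ and a \emph{priority} in $\mathbb{N}$ for each player. Each terminal $t$ has a payoff $r(t)\in[0,1]^N$. For a function $v$ on $S\cup T$ we put $p_av=\sum_s p_a(s)v(s)$.

A \emph{history} is a sequence $h=s_0a_0\dots s_n$ with $s_k\in S$, $a_k\in A(s_k)$ and $p_{a_k}(s_{k+1})>0$. A play that reaches a terminal $t$ pays $r(t)$. An infinite play is \emph{won} by $i$, and pays him $1$, if the largest of his priorities occurring infinitely often is even. Otherwise it pays him $0$.

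A \emph{strategy} of $i$ maps each history ending in some $s\in S_i$ to a distribution on $A(s)$, and a \emph{profile} $\pi$ has a strategy for each player. A profile is \emph{pure} if it never randomizes, \emph{memoryless} if it depends only on the last state, and \emph{finite} if it uses rational probabilities and is implemented by a finite deterministic automaton reading the history. A history is \emph{consistent} with $\pi$ (resp.\ $\pi_{-i}$) if all its actions (resp.\ those of the players other than $i$) had positive probability. Let $u(\pi,h)\in[0,1]^N$ be the expected payoff when $\pi$ is followed from $h$, and let
\[
\val_i(\pi,h)=\sup\nolimits_{\tau_i}u_i((\tau_i,\pi_{-i}),h).
\]
By Kuhn's theorem \cite{Aumann64}, this supremum does not change if $\tau_i$ must be pure, or if it may use private randomization. The profile is an \emph{$\eps$-SPE from $s$} if $\val_i(\pi,h)\le u_i(\pi,h)+\eps$ for all $i$ and all histories $h$ starting at $s$. It is an \emph{$\eps$-SPE} if this holds for every $s$. Payoffs ignore finite prefixes, so the continuation of an $\eps$-SPE after $h$ is an $\eps$-SPE from the last state of $h$.

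An \emph{end component} (EC) is a nonempty set $D$ of actions such that the set $S(D)$ of their states contains all their successors and is strongly connected by $D$. Under any profile, on almost every infinite play the \emph{limit set}, that is, the set of actions played infinitely often, is an EC \cite[Thm.~10.120]{BK08}. We write $w(D)\in\{0,1\}^N$ for the payoff of plays with limit set $D$, and say that $i$ \emph{wins} $D$ if $w_i(D)=1$. A function $v$ with $v(s)\le p_av$ for all $s\in S(D)$ and $a\in D\cap A(s)$ is constant on $S(D)$, as one sees by considering its maximum.

The \emph{round-robin profile} of $D$ cycles, at each state of $D$, through the actions of $D$ there. It is pure, finite and fair, and its limit set is almost surely $D$. An \emph{$i$-refuge} of $D$ is an EC $R\subseteq D$ that contains all actions of $D$ at the states in $S(R)\setminus S_i$. If everybody except $i$ follows the round-robin profile and $i$ plays in $D$, then the limit set is almost surely an $i$-refuge of $D$.

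Let $\Gamma\subseteq A$ contain an action at every state. A \emph{bottom component} of $\Gamma$ is an EC $C\subseteq\Gamma$ that contains all actions of $\Gamma$ at its states. Thus $\Gamma$ has no bottom component exactly when fair play in $\Gamma$ stops almost surely (cf.\ \cite{CDDP22}). If $U\supseteq T$ meets every bottom component, then following shortest $\Gamma$-paths to $U$ is a pure memoryless profile that reaches $U$ almost surely. We call it an \emph{attractor} to $U$. Attractors inside an EC are defined likewise.

We use L\'evy's zero-one law: the conditional expectation of a bounded measurable function of the play, given the first $n$ steps, converges to that function almost surely. The following two facts serve in both halves of the paper.

\begin{lemma}\label{lem:basic}
Let $\pi$ be an $\eps$-SPE from some state, and consider histories starting there. Suppose that $s\in S_j$ and $u_j(\pi,h)\ge\theta$ whenever $h$ ends in $s$. From every history, the following hold under $\pi$.
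\begin{enumerate}
\item[(a)] If $\theta>0$, almost every play visiting $s$ infinitely often is won by $j$.
\item[(b)] If $b\in A(s)$ leads surely to a terminal that pays $j$ at most $\theta-\Delta$, with $\Delta>0$, then $b$ is played with probability at most $\eps/\Delta$.
\end{enumerate}
\end{lemma}

\section{Tame Games and Fair Punishments}\label{sec:tame}

We start with the condition that rules out the games of Section~\ref{sec:example}.

\begin{definition}\label{def:tame}
A game is \emph{tame} if for every EC $C$ and every player $i$, at least one of the following holds.
\begin{enumerate}
\item[\textup{(T1)}] If $D\subseteq D'\subseteq C$ are ECs and $i$ wins $D'$, then $i$ wins $D$.
\item[\textup{(T2)}] No player other than $i$ wins any EC contained in $C$.
\item[\textup{(T3)}] Some EC contained in $C$ is won by all players.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:tame}
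Every tame game has a finite $\eps$-SPE for every $\eps>0$.
\end{theorem}

The rest of this section proves the theorem, by induction on $|A|$. We assign to each state a payoff that its owner may demand, and we raise these demands until none can be raised further. The work lies in showing that the demands can always be met. Throughout, $o(1)$ denotes a quantity that tends to $0$ with $\delta$ (or $\eps$), uniformly over the profiles and histories under consideration. Distances between vectors are taken in the maximum norm.

\paragraph{Plans and schemes.}
A \emph{level} is a function $\alpha:S\to[0,1]$. A deviation from $\pi$ is \emph{inner} if it only uses actions to which $\pi$ gives positive probability.

\begin{definition}
A finite profile $\pi$ is \emph{$(\alpha,\delta)$-content} at a history $h$ ending in $s$ if
\begin{enumerate}
\item[\textup{(C1)}] $u_{\iota(s)}(\pi,h)\ge\alpha(s)-\delta$, and
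\item[\textup{(C2)}] no player gains more than $\delta$ from $h$ by an inner deviation.
\end{enumerate}
It is an \emph{$(\alpha,\delta)$-plan} from $s_0$ if it is $(\alpha,\delta)$-content at all histories from $s_0$ consistent with $\pi$. It is an \emph{$(\alpha,\delta)$-scheme against $i$} from $s_0$ if it is so at all histories from $s_0$ consistent with $\pi_{-i}$. The \emph{value} of this scheme is $\val_i(\pi,s_0)$.
\end{definition}

A scheme is a punishment that remains acceptable to everybody, however often the punished player deviates. Let $E_\alpha(s)$ be the set of vectors $y$ such that, for every $\delta>0$, some $(\alpha,\delta)$-plan from $s$ has a payoff within $\delta$ of $y$. For a terminal $t$, let $E_\alpha(t)=\{r(t)\}$. These sets are compact, and they shrink as $\alpha$ grows. When they are all nonempty, we define
\begin{align*}
m_i(s)&=\min\{y_i\mid y\in E_\alpha(s)\},\\
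\gamma_i(s)&=\sup_{\delta>0}\ \inf\{\val_i(\pi,s)\mid \pi\text{ an $(\alpha,\delta)$-scheme against $i$ from }s\},
\end{align*}
with $m_i=\gamma_i=r_i$ on $T$. For an action $a$, let $E_\alpha(a)$ consist of the vectors $z(a)=\sum_{s'}p_a(s')z(a,s')$ with $z(a,s')\in E_\alpha(s')$. An action $a\in A(s)$ is \emph{safe} if $p_am_{\iota(s)}\ge\alpha(s)$. An EC $D$ is \emph{acceptable} if $w_{\iota(s)}(D)\ge\alpha(s)$ for all $s\in S(D)$.

\begin{lemma}\label{lem:plans}
Suppose that all the sets $E_\alpha(s)$ are nonempty.
\begin{enumerate}
\item[(a)] Every $y\in E_\alpha(s)$ has $y_{\iota(s)}\ge\alpha(s)$. The payoff of an $(\alpha,\delta)$-plan from $s$ is within $o(1)$ of $E_\alpha(s)$.
\item[(b)] If $a\in A(s)$ is safe, then $E_\alpha(a)\subseteq E_\alpha(s)$. Hence $m_j(s)\le p_am_j$ for all $j$.
\item[(c)] Let a pure memoryless profile reach $U\subseteq S\cup T$ almost surely from $s$ by safe actions, and let $y(s')\in E_\alpha(s')$ for $s'\in U$. Then the expectation of $y$ at the first visit to $U$ is in $E_\alpha(s)$. In particular, $E_\alpha$ is constant on any EC of safe actions.
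\item[(d)] If $D$ is acceptable, then $w(D)\in E_\alpha(s)$ for all $s\in S(D)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:schemes}
Suppose in addition that every state has a safe action, and fix $i$.
\begin{enumerate}
\item[(a)] For $s\in S_i$, $\gamma_i(s)=\max_{a\in A(s)}p_a\gamma_i$. For $s\notin S_i$ and safe $a\in A(s)$, $\gamma_i(s)\le p_a\gamma_i$.
\item[(b)] Let $\beta\ge\alpha$ be a level and $\kappa\ge0$, with $\gamma_i-\kappa\le\beta$ on $S_i$. Every $(\beta,\delta)$-plan $\pi$ from $s$ can be modified, on histories not consistent with it, into an $(\alpha,\delta)$-scheme against $i$ of value at most $u_i(\pi,s)+\kappa+3\delta$. Hence $y_i\ge\gamma_i(s)-\kappa$ for all $y\in E_\beta(s)$.
\end{enumerate}
\end{lemma}

\paragraph{Admissible levels.}
We maintain three invariants. The second generalizes stopping under fairness: fair play among some safe actions either stops or reaches a place where everybody can be satisfied. The third says that no demand is unjustified, and it is what allows us to use the induction hypothesis. Given $B\subseteq A$ and vectors $z(b)\in E_\alpha(b)$ for $b\in B$, the \emph{$\alpha$-cut} $\G[B,z]$ is the game in which each $b\in B$ leads surely to a new terminal with payoff $z(b)$.

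\begin{definition}
A level $\alpha$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[\textup{(A1)}] $E_\alpha(s)\neq\emptyset$ for all $s$.
\item[\textup{(A2)}] There is a set $\Lambda$ of safe actions, with an action at every state, such that every bottom component of $\Lambda$ contains an acceptable EC.
\item[\textup{(A3)}] For each $\alpha$-cut and each $s\in S$, the finite $\eps$-SPEs of the cut from $s$ give the owner of $s$ at least $\alpha(s)-o(1)$.
\end{enumerate}
\end{definition}

Applied to continuations, (A3) gives the same bound at every history of such an equilibrium.

\begin{lemma}\label{lem:max}
Every game has a maximal admissible level.
\end{lemma}

\paragraph{Raising a level.}
Fix an admissible $\alpha$ and a player $i$, and write $m=m_i$ and $\gamma=\gamma_i$. Suppose that $i$ cannot be held to his demands, that is,
\[
\kappa_0=\max\{\gamma(s)-\alpha(s)\mid s\in S_i\}>0 .
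\]
By Lemma~\ref{lem:schemes}(b), $\gamma-\kappa_0\le m$ on $S\cup T$. Let $K\subseteq S$ be the set where equality holds. Choose $\eta>0$ smaller than $\kappa_0$ and than every positive number of the form $m(s)-\gamma(s)+\kappa_0$ or $p_am-m(s)$. Put $\kappa=\kappa_0-\eta$ and
\[
\mu=\max(m,\gamma-\kappa)=m+\eta\mathbf{1}_K,\qquad
\alpha'=\begin{cases}\max(\alpha,\gamma-\kappa)&\text{on }S_i,\\ \alpha&\text{elsewhere.}\end{cases}
\]
Then $\alpha'\ge\alpha$, $\alpha'\ne\alpha$, and $\alpha'\le\mu$ on $S_i$. As in \cite{CDDP22}, we keep only the moves that preserve the intended value:
\[
\Gamma=\{a\in A(s)\mid s\in S,\ a\text{ is safe, and }p_a\mu\ge\mu(s)\}.
\]

\begin{lemma}\label{lem:gamma}
At a state outside $K\cap S_i$, every safe action is in $\Gamma$. At a state $s\in K\cap S_i$, some action is in $\Gamma$, and every action $a\notin\Gamma$ satisfies $p_a\gamma<\gamma(s)$ and $p_am\le m(s)$.
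\end{lemma}

The next lemma is the heart of the proof, and the only place where tameness is used. It says that the restriction to $\Gamma$ creates no harmful trap.

\begin{lemma}\label{lem:key}
Let $\G$ be tame, and assume Theorem~\ref{thm:tame} for games with fewer actions. Then every bottom component $C$ of $\Gamma$ contains an acceptable EC $D$ with $w_i(D)\ge\mu(s)$ for all $s\in S(C)$.
\end{lemma}

The idea is as follows. Inside $C$, the other players try to punish $i$ by playing fairly, and by taking with a small probability any way out of $C$ that hurts him. This punishment cannot push $i$ below $\gamma$. So he has a refuge that he wins against fair play, and where all the others' ways out are good enough for him. On that refuge we form a smaller game, in which $i$ has no choices, and take an equilibrium of it. By (A3) this equilibrium respects $\alpha$. It therefore makes almost no use of the ways out, which are unsafe, and it must settle in an acceptable EC.

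\begin{lemma}\label{lem:raise}
Under the assumptions of Lemma~\ref{lem:key}, $\alpha'$ is admissible.
\end{lemma}

\paragraph{Existence of equilibria.}
Once no demand can be raised, the schemes can be assembled into an equilibrium. Every deviation that is not inner starts a scheme against its author, unless a good enough one is already running.

\begin{lemma}\label{lem:assemble}
If $\alpha$ is admissible and $\gamma_i\le\alpha$ on $S_i$ for every $i$, then $\G$ has a finite $\eps$-SPE for every $\eps>0$.
\end{lemma}

\begin{pf}{Theorem~\ref{thm:tame}}
A game without actions is trivial. Let $\G$ be tame, and assume the theorem for games with fewer actions. Let $\alpha$ be a maximal admissible level (Lemma~\ref{lem:max}). If $\gamma_i(s)>\alpha(s)$ for some $i$ and $s\in S_i$, then Lemma~\ref{lem:raise} gives a larger admissible level, which is impossible. Hence Lemma~\ref{lem:assemble} applies.
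\end{pf}

\section{Classifying $\omega$-Regular Objectives}\label{sec:class}

We first confirm the informal discussion of Section~\ref{sec:example}. The next theorem concerns arbitrary profiles, including those with infinite memory.

\begin{theorem}\label{thm:counter}
From any state, $\G_A$ has no $\eps$-SPE for $\eps<1/4$, and $\G_B$ has no $\eps$-SPE for $\eps\le1/100$.
\end{theorem}

Now fix $\omega$-regular languages $L_1,\dots,L_n$. An \emph{arena} for them has players $1,\dots,n$, finitely many states and actions as in Section~\ref{sec:prelim}, an initial state, and no terminals. Each action carries, for each player $i$, a nonempty word over the alphabet of $L_i$. Player $i$ wins a play if the concatenation of his words is in $L_i$. Equilibria are taken from the initial state.

Call an $\omega$-regular language a \emph{reachability}, \emph{safety}, \emph{B\"uchi} or \emph{co-B\"uchi} language if it is respectively open, closed, $G_\delta$ or $F_\sigma$. Equivalently, it is recognized by a deterministic automaton with that acceptance condition. We use Landweber's description of these classes \cite{Landweber69,Wagner79}. Take a deterministic parity automaton for $L$ whose states are all reachable, and call a nonempty strongly connected set of transitions a \emph{loop}. Then $L$ is
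\begin{itemize}
\item a reachability language iff no rejecting loop is reachable from an accepting loop;
\item a safety language iff no accepting loop is reachable from a rejecting loop;
\item a B\"uchi language iff every loop containing an accepting loop is accepting;
\item a co-B\"uchi language iff every loop contained in an accepting loop is accepting.
\end{itemize}

\begin{theorem}\label{thm:main}
For $\omega$-regular languages $L_1,\dots,L_n$, the following are equivalent.
\begin{enumerate}
\item[(1)] Every arena has a finite $\eps$-SPE for every $\eps>0$.
\item[(2)] Every arena has a $(1/100)$-SPE.
\item[(3)] Neither of the following patterns occurs:
\begin{enumerate}
\item[\textup{(P1)}] distinct players $i,j$ such that $L_i$ is not co-B\"uchi and $L_j$ is not B\"uchi;
\item[\textup{(P2)}] distinct players $i,j,k$ such that $L_i$ is not co-B\"uchi, $L_j$ is not a reachability language, and $L_k$ is not a safety language.
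\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2).

\emph{(2) implies (3).} Given (P1) we encode $\G_A$, with $i,j$ as Players 1, 2. Given (P2) we encode $\G_B$, with $i,j,k$ as Players 1, 2, 3. Add an initial step leading to $\hub$. Replace each terminal $t$ by a lottery that draws a set $W$ of winners, with marginals $r(t)$. It is followed by one \emph{entry} step into a sink for $W$, which has a self-loop. All other players get no states and arbitrary labels.

Since $L_i$ is not co-B\"uchi, its automaton has a rejecting loop inside an accepting one. Take a state $q$ on the smaller loop and a nonempty word $\xi_0$ leading to $q$. Take words $\xi_1$ and $\xi_2$ that lead from $q$ to $q$ through exactly the smaller and the larger loop. Label the initial step with $\xi_0$. Label with $\xi_2$ the action from $\front$ to $\hub$ and the self-loops of the sinks with $i\in W$, and label everything else with $\xi_1$. Then $L_i$ expresses the objective of Player~1. In $\G_A$, the same construction for the complement of $L_j$, using the sinks with $j\notin W$, gives the objective of Player~2.

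In $\G_B$, the automaton of $L_j$ has an accepting loop from which a rejecting loop is reachable. Take nonempty words: $\xi_0$ leading to a state $q$ on the first loop, $\xi_1$ going round it from $q$, $\xi_2$ leading from $q$ to the second loop, and $\xi_3$ going round that. Label the initial step with $\xi_0$. For sinks with $j\notin W$, label the entry step with $\xi_2$ and the self-loop with $\xi_3$. Label everything else with $\xi_1$. This gives the objective of Player~2, and $L_k$ is treated dually. By Theorem~\ref{thm:counter}, the resulting arena has no $(1/100)$-SPE.

\emph{(3) implies (1).} Take the product of the arena with deterministic parity automata for the $L_i$, giving each action the largest priority met while reading its word. We treat the strongly connected components $X$ of the product from the bottom up. Let $\G_X$ be the game on $X$ whose terminals are the successors outside $X$, with the payoffs of the profile already built from there. A finite $\eps$-SPE of $\G_X$, followed by a finite $\eps'$-SPE below $X$, is a finite $(\eps+\eps')$-SPE. So it suffices to treat one $\G_X$.

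Call a player \emph{settled} if, from the states of $X$, his automaton accepts every word or no word. His payoff is then constant. If everybody is settled there is nothing to prove. Otherwise we delete the settled players and give their states to a remaining player. An $\eps$-SPE of the new game is one of $\G_X$, so by Theorem~\ref{thm:tame} it suffices to show that the new game is tame.

ECs project to loops of each automaton, and the projection preserves inclusion. By Landweber's description, a remaining player with a reachability language wins no EC, and one with a safety language wins every EC. Let $C$ be an EC and $i$ a remaining player. If $L_i$ is co-B\"uchi, then (T1) holds. Otherwise, as (P1) does not occur, all the other languages are B\"uchi. As (P2) does not occur, one of three cases applies.
\begin{itemize}
\item All the other languages are reachability languages. Then (T2) holds.
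\item All the other languages are safety languages. Then the other remaining players win every EC. So (T3) holds if $i$ wins some EC in $C$, and (T1) holds if he wins none.
\item All the other languages except one, $L_j$, are of both kinds. Their players are settled, since they would otherwise both win and lose $C$. If $j$ is settled or loses $C$, then (T2) holds, because $L_j$ is B\"uchi. So let $j$ remain and win $C$. If $L_j$ is co-B\"uchi, then $j$ wins every EC in $C$, and we conclude as in the previous case. If it is not, then $L_i$ is B\"uchi, as (P1) does not occur. Then either $i$ wins $C$ and (T3) holds, or he wins no EC in $C$ and (T1) holds. \qed
\end{itemize}
\end{proof}

Table~\ref{tab:class} lists the main instances. In (1), one can demand neither $\eps=0$ nor pure profiles. Indeed, the two-player example of Solan and Vieille \cite{SV03} has no exact SPE and, for small $\eps$, no pure $\eps$-SPE. After its payoffs are rescaled, it is a game with one safety and one reachability player.

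\begin{table}[t]
\centering
\caption{Instances of Theorem~\ref{thm:main}. A language is \emph{weak} if it is both B\"uchi and co-B\"uchi.}\label{tab:class}
\begin{tabular}{|l|c|}
\hline
Objectives & $\eps$-SPEs always exist\\ \hline
any number of co-B\"uchi & yes\\
two B\"uchi & yes\\
one arbitrary $\omega$-regular, one weak & yes\\
one arbitrary $\omega$-regular, any number of reachability & yes\\
one arbitrary $\omega$-regular, any number of safety & yes\\ \hline
one B\"uchi, one co-B\"uchi & no\\
one B\"uchi, one safety, one reachability & no\\
three B\"uchi & no\\ \hline
\end{tabular}
\end{table}

\paragraph{Computing an equilibrium.}
Condition (3) can be decided by inspecting the loops of the automata. Suppose that it holds, and that $\eps$ and the transition probabilities are rational. Whether a given finite profile is an $\eps$-SPE is decidable, since $u_i$ and $\val_i$ are optimal probabilities of $\omega$-regular properties in finite Markov chains and Markov decision processes \cite{BK08}. Enumerating the finite profiles therefore finds an $\eps$-SPE. We claim no bound on the running time.

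\section{Related Work}\label{sec:related}

Nash equilibria in stochastic games with $\omega$-regular objectives are studied in \cite{CMJ04,UW11}. Their punishments are zero-sum strategies, which need not be credible. For games without chance, SPEs exist for all Borel objectives \cite{Ummels06}. Recent work on graph games addresses simple equilibria \cite{AMS26}, richer preferences \cite{BGMR26} and weak SPEs \cite{Brice26}. Theorem~\ref{thm:counter} shows that the existence result of \cite{Ummels06} does not survive chance moves, even approximately.

In game theory, $\eps$-SPEs are known to exist for lower or upper semicontinuous payoffs \cite{FKMSSV10,PS11}, for recursive games with chance moves and non-negative payoffs \cite{FKSV10}, and for recursive games with deterministic transitions \cite{KFSV16,KFSV21}. B\"uchi and co-B\"uchi objectives fall outside these classes.

The closest negative result is that of Flesch et al.\ \cite{FKMSSSV14}, who give a game with Borel payoffs and no $\eps$-SPE. There each player has three different payoffs on infinite plays, which a win-or-lose objective cannot provide. Our game $\G_A$ borrows their mechanism, a punishment that would have to last forever. It obtains the missing intermediate payoff from a second exit that belongs to the deviator himself. The game $\G_B$ shows that the failure persists when only one player distinguishes between infinite plays.

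Several ingredients of Section~\ref{sec:tame} have earlier sources. Raising the players' demands step by step comes from \cite{FKSV10,FKMSSV10}. The function $\gamma_i$ is a stochastic form of the negotiation function of Brice, Raskin and van den Bogaard \cite{BRB21}, which builds on \cite{FP17}. Threats carried out with a small probability appear in \cite{SV03,KFSV16,KFSV21}. Restarting a punishment, as in Lemma~\ref{lem:assemble}, is a known way to obtain subgame-optimal strategies \cite{Mashiah15}. The restriction to value-preserving moves, the analysis of its traps under fairness, and the attractor that follows are modeled on \cite{CDDP22}, which treats only zero-sum total rewards. What we add is the invariant (A3), the induction in Lemma~\ref{lem:key} that it makes possible, and the classification.

\section{Concluding remarks}\label{sec:concl}

We have determined which $\omega$-regular objectives guarantee subgame-perfect $\eps$-equilibria in finite turn-based stochastic games. Existence fails when one of two small games can be encoded. In all other cases fair punishments suffice, and they yield equilibria with finite memory.

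Some questions remain. Our proof gives no bound on the memory. It does not decide whether a given game that is not tame has $\eps$-SPEs. Finally, the patterns (P1) and (P2) are purely topological, so one may ask whether the same classification holds for Borel objectives and infinite arenas. The induction on the number of actions is not available there.

\appendix
\section{Proofs}

\begin{pf}{Lemma~\ref{lem:basic}}
(a) By L\'evy's law, $u_j(\pi,h)$ converges to the payoff of $j$ along almost every play. If the play visits $s$ infinitely often, the limit is at least $\theta>0$, so it equals $1$.

(b) Let $j$ draw his actions according to $\pi$. The first time he draws $b$, let him discard the draw and follow $\pi$ from the current history, starting with a fresh draw. On this event his expected payoff rises from at most $\theta-\Delta$ to at least $\theta$, and otherwise nothing changes. So he gains at least $\Delta$ times the probability that $b$ is played under $\pi$. This gain is at most $\eps$.
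\end{pf}

\begin{pf}{Lemma~\ref{lem:plans}}
(a) The first assertion follows from (C1). For the second, every limit point of payoffs of $(\alpha,\delta_k)$-plans from $s$, with $\delta_k\to0$, belongs to $E_\alpha(s)$.

(b) Let $z(a)\in E_\alpha(a)$. Play $a$, and from each successor $s'$ follow an $(\alpha,\delta)$-plan with payoff within $\delta$ of $z(a,s')$. At the root, the owner gets at least $p_am_{\iota(s)}-\delta\ge\alpha(s)-\delta$. Condition (C2) is inherited from the successors, because the first move is pure. So this is an $(\alpha,\delta)$-plan, with payoff within $\delta$ of $z(a)$. Choosing each $z(a,s')$ with least $j$-th coordinate gives $m_j(s)\le p_am_j$.

(c) Extend $y$ outside $U$ by arbitrary elements $y(s')\in E_\alpha(s')$. Stop the play on reaching $U$ or after $k$ steps. By (b) and induction on $k$, the expectation of $y$ at the stopping point lies in $E_\alpha(s)$. Let $k\to\infty$ and use closedness. In an EC of safe actions, an attractor to any one state $s'$ gives $E_\alpha(s')\subseteq E_\alpha(s)$.

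(d) The round-robin profile of $D$ is pure and pays $w(D)$ from every consistent history. So it is an $(\alpha,0)$-plan.
\end{pf}

\begin{pf}{Lemma~\ref{lem:schemes}}
Schemes exist: follow a plan, and start a new plan whenever $i$ leaves the support of the current one. One plan for each state suffices, so the result is finite. Hence for all $\delta$ and $s$ there is an $(\alpha,\delta)$-scheme against $i$ from $s$ with value at most $\gamma_i(s)+\delta$. We call it \emph{$\delta$-optimal}.

(a) Let $s\in S_i$. After any $a\in A(s)$ and any successor, an $(\alpha,\delta)$-scheme from $s$ continues as an $(\alpha,\delta)$-scheme. Letting $\delta\to0$ gives $\gamma_i(s)\ge p_a\gamma_i$.

For the upper bounds, let $s$ be any state and $a\in A(s)$ safe. Prescribe $a$, and continue with $\delta$-optimal schemes after every first step. Schemes are plans, so by Lemma~\ref{lem:plans}(a) the owner of $s$ gets at least $p_am_{\iota(s)}-o(1)\ge\alpha(s)-o(1)$. We thus have an $(\alpha,o(1))$-scheme. Its value is at most $p_a\gamma_i+\delta$ if $s\notin S_i$, and at most $\max_{b\in A(s)}p_b\gamma_i+\delta$ if $s\in S_i$.

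(b) When $i$ first leaves the support of $\pi$, start a $\delta$-optimal scheme from the next state. The result is an $(\alpha,\delta)$-scheme. Consider a pure deviation of $i$. If it first leaves the support at a history $h$ ending in $s'$, by an action $a$, then from $h$ it yields at most
\[
p_a\gamma_i+\delta\le\gamma_i(s')+\delta\le\beta(s')+\kappa+\delta\le u_i(\pi,h)+\kappa+2\delta .
\]
So it yields at most $\kappa+2\delta$ more than the inner deviation that reverts to $\pi$ at these histories. By (C2), the latter yields at most $u_i(\pi,s)+\delta$. The last assertion follows by letting $\delta\to0$.
\end{pf}

\begin{pf}{Lemma~\ref{lem:max}}
The zero level is admissible. Pure memoryless profiles are plans for it, all actions are safe, all ECs are acceptable, and (A3) is trivial.

By Zorn's lemma it remains to treat the supremum $\alpha$ of a chain of admissible levels. It is the limit of an increasing sequence $\alpha_k$ from the chain. An $(\alpha_k,\delta)$-plan is an $(\alpha,\delta+\|\alpha-\alpha_k\|)$-plan, so $E_\alpha(s)=\bigcap_kE_{\alpha_k}(s)$. This set is nonempty by compactness, which is (A1).

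Along a subsequence, the same set $\Lambda$ and the same ECs witness (A2) for all $\alpha_k$. These ECs are acceptable for $\alpha$. For $a\in\Lambda\cap A(s)$, every vector of $E_\alpha(a)\subseteq E_{\alpha_k}(a)$ gives $\iota(s)$ at least $\alpha_k(s)$. This holds for arbitrarily large $k$, so $a$ is safe for $\alpha$. Finally, an $\alpha$-cut is an $\alpha_k$-cut for every $k$, which gives (A3).
\end{pf}

\begin{pf}{Lemma~\ref{lem:gamma}}
Let $a\in A(s)$ be safe. If $s\notin K$, then $\mu(s)=m(s)\le p_am\le p_a\mu$ by Lemma~\ref{lem:plans}(b). If $s\in K\setminus S_i$, then $\mu(s)=\gamma(s)-\kappa\le p_a\gamma-\kappa\le p_a\mu$ by Lemma~\ref{lem:schemes}(a).

Now let $s\in K\cap S_i$. Then $m(s)\ge\alpha(s)\ge\gamma(s)-\kappa_0=m(s)$, so $\alpha(s)=m(s)$. By Lemma~\ref{lem:schemes}(a), all $a\in A(s)$ satisfy $p_a\gamma\le\gamma(s)$, and some satisfy equality. In the case of equality, $p_am\ge p_a\gamma-\kappa_0=\alpha(s)$ and $p_a\mu\ge p_a\gamma-\kappa=\mu(s)$, so $a\in\Gamma$. If $p_am>m(s)$, then $a$ is safe, and $p_a\mu\ge p_am\ge m(s)+\eta=\mu(s)$ by the choice of $\eta$. So again $a\in\Gamma$.
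\end{pf}

\begin{pf}{Lemma~\ref{lem:key}}
The actions of $C$ are safe. By Lemma~\ref{lem:plans}(c), $E_\alpha$ takes a single value $E$ on $S(C)$, and so $m$ takes a single value $c$ there. By the definition of $\Gamma$, $\mu$ is constant on $S(C)$ too. As $\mu=m+\eta\mathbf{1}_K$, the set $S(C)$ is either contained in $K$ or disjoint from it. Every acceptable EC $D\subseteq C$ has $w(D)\in E$, and hence $w_i(D)\ge c$. We also note:
\begin{quote}
$(\dagger)$ If $C$ contains all safe actions at its states, then it contains an acceptable EC.
\end{quote}
Indeed, $C$ then contains a bottom component of the set $\Lambda$ of (A2).

If $S(C)\cap K=\emptyset$, then $(\dagger)$ applies by Lemma~\ref{lem:gamma}. Since $\mu=c$ on $S(C)$, we are done. So assume $S(C)\subseteq K$. Then $\gamma$ has the constant value $g=c+\kappa_0>0$ on $S(C)$. As $\mu\le1$, it suffices to find an acceptable EC in $C$ that $i$ wins. Suppose that there is none. Then (T3) fails for $C$. By $(\dagger)$ and Lemma~\ref{lem:gamma}, we can fix a \emph{goal}, which is one of the following:
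\begin{itemize}
\item an acceptable EC $D_0\subseteq C$, which $i$ loses; or
\item a safe action $a_0\notin C$ at a state of $S(C)\cap S_i$.
\end{itemize}

An \emph{exit} is an action at a state of $S(C)$ that is not in $C$, and hence not in $\Gamma$. By Lemma~\ref{lem:gamma}, an exit $b\in A(s)$ of a player $j\neq i$ is unsafe. So we can fix $z(b)\in E_\alpha(b)$ with
\begin{equation}\label{eq:unsafe}
z_j(b)=p_bm_j<\alpha(s).
\end{equation}
Call $s\in S(C)\setminus S_i$ a \emph{threat} if it has an exit $b$ with $z_i(b)<c$, and fix one such exit $b_s$.

\medskip\noindent\emph{Claim 1. Player $i$ wins some $i$-refuge of $C$ that contains no threat.}

Suppose not. Let $g'$ be the largest of the following numbers: $0$, the numbers $p_a\gamma$ for exits $a$ of $i$, and the numbers $z_i(b_s)+\kappa_0$ for threats $s$. Then $g'<g$, by Lemma~\ref{lem:gamma} and the definition of threats. For $\delta>0$ we build an $(\alpha,o(1))$-scheme against $i$, from a state of $C$, with value at most $g'+4\delta$. This contradicts $\gamma=g$.

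\emph{After an exit.} After an exit of $i$, continue with $\delta$-optimal schemes. After $b_s$, follow from each successor $s'$ an $(\alpha,\delta)$-plan with payoff within $\delta$ of $z(b_s,s')$. Turn it into a scheme by Lemma~\ref{lem:schemes}(b), applied with $\alpha$ and $\kappa_0$. In both cases, once the exit is chosen, $i$ can obtain at most $g'+4\delta$ in expectation.

\emph{Before an exit.} The profile has two modes, and it starts with a tour.
\begin{itemize}
\item During a \emph{tour}, everybody follows the round-robin profile of $C$, except that at a threat $s$ the owner plays $b_s$ with probability $\lambda$. Deviations of $i$ inside $C$ do not interrupt the tour. It ends once every action of $C$ has been played since it began.
\item Then the players \emph{settle}. They follow an attractor in $C$ to $S(D_0)$ and then the round-robin profile of $D_0$, or they follow an attractor in $C$ to the state of $a_0$ and then play $a_0$. If $i$ deviates inside $C$ while they settle, a new tour begins.
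\end{itemize}
Under round-robin play, a tour ends almost surely from any state and memory content. There are finitely many of these, so the expected remaining length of a tour is bounded by a constant $M$. Take a rational $\lambda$ with $0<\lambda\le\delta/M$. The profile is then finite.

\emph{The profile is a scheme.} After an exit this holds by construction. Let $y$ be the payoff of settling. Either $y=w(D_0)\in E$, or $y$ is within $o(1)$ of $E_\alpha(a_0)\subseteq E$. In both cases $y_{\iota(s)}\ge\alpha(s)-o(1)$ for all $s\in S(C)$.

Consider a history before any exit. If the profile is followed from there, some $b_s$ is played in the current tour with probability at most $\delta$, and otherwise the players settle. So the payoff is within $\delta$ of $y$, which gives (C1).

An inner deviation of a player $j$ can only change his choices at threats during the current tour, and his play after an exit. The other players take an exit during this tour with probability at most $\delta$. If $j$ takes $b_s$, then by (\ref{eq:unsafe}) he gets at most $z_j(b_s)+2\delta<\alpha(s)+2\delta\le y_j+o(1)$. If the tour ends without an exit, he gets at most $y_j+\delta$. This gives (C2).

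\emph{Its value is at most $g'+4\delta$.} Fix any strategy of $i$. It suffices to show that he loses almost every play without an exit. If such a play eventually settles for good, then almost surely the goal is $D_0$ and the limit set is $D_0$, which $i$ loses. Otherwise, either some tour never ends or infinitely many tours are completed. In the first case the limit set is almost surely an $i$-refuge of $C$. In the second case it is $C$, which is an $i$-refuge too. In both cases, every state of the limit set is visited infinitely often during tours. Each such visit to a threat produces an exit with probability $\lambda$, so almost surely the limit set contains no threat. By assumption $i$ loses it. This proves Claim~1.

\medskip
Let $R$ be a refuge given by Claim~1. We may assume that $R$ has just one action at each of its states in $S_i$. To see this, take $a^*\in R$ with the largest priority for $i$, which is even. At the states of $i$, keep only the actions of an attractor in $R$ to the state of $a^*$, and keep $a^*$ there if $i$ owns it. At the other states keep all actions of $R$. Then $a^*$ can still be reached from every state, so it belongs to a bottom component of the kept actions. This component is an $i$-refuge of $C$ without threats, and $i$ wins it.

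Let $\Hg$ be the game on $S(R)$ whose actions are those of $R$ and the exits $b$ of the players other than $i$, where $b$ now leads to a terminal with payoff $z(b)$. Since $R$ contains no threat, every terminal of $\Hg$ pays $i$ at least $c$. The ECs of $\Hg$ are the ECs of $\G$ contained in $R$, so $\Hg$ is tame. Moreover, $\Hg$ has fewer actions than $\G$. Otherwise $i$ would have a single action at each of his states in $\G$. Every plan would then be a scheme against him, of value equal to his payoff. This would give $\gamma\le m$, whereas $g>c$.

\medskip\noindent\emph{Claim 2. For every $\eps>0$, $\Hg$ has a finite $\eps$-SPE under which, from every history, almost every infinite play is won by $i$.}

Since (T3) fails, (T1) or (T2) holds for $C$ and $i$. Under (T1), $i$ wins every EC in $R$, so any equilibrium given by the induction hypothesis will do.

Assume (T2). If $\Hg$ has no terminals, take the round-robin profile of $R$. Player $i$ wins and has no choices, and the others get $0$ whatever they do.

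Otherwise, let $\zeta=\min(\eps,1)/2$ and replace each $z(b)$ by $(1-\zeta)z(b)+\zeta\mathbf{1}$. By the induction hypothesis, the perturbed game has a finite $\eps'$-SPE $\pi$ for any $\eps'>0$. If $\eps'\le\zeta$, then $\pi$ is an $\eps$-SPE of $\Hg$, since the perturbation raises each payoff by an amount in $[0,\zeta]$.

All states of $\Hg$ can reach a terminal. Let $q_d$ be the infimum of the probability of termination under $\pi$, over the histories whose last state is at distance $d$ from the terminals. Put $q_0=1$, and let $p_{\min}$ be the least positive transition probability. At a state at distance $d$, an owner $j\neq i$ can move towards distance $d-1$ and then follow $\pi$. In the perturbed game this earns him at least $\zeta p_{\min}q_{d-1}$. By (T2), his payoff under $\pi$ is at most the probability of termination. At a state of $i$, the only action leads to distance $d-1$ with probability at least $p_{\min}$. Hence
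\[
q_d\ge\zeta p_{\min}q_{d-1}-\eps' .
\]
For small $\eps'$, all the finitely many $q_d$ are positive. By L\'evy's law, $\pi$ then terminates almost surely from every history. This proves Claim~2.

\medskip
Let $\pi$ be as in Claim~2. It gives $i$ at least $c$ at every history. Consider the $\alpha$-cut $\G[A\setminus R,z]$, where $z$ is as above on the exits of the other players. For an action $a\notin R$ of $i$ at a state of $R$, choose $z(a)\in E_\alpha(a)$ with $z_i(a)=p_am$. This number equals $c$ if $a\in C$, and it is at most $c$ by Lemma~\ref{lem:gamma} if $a$ is an exit. On all other actions choose $z$ arbitrarily. The cut does not depend on $\eps$.

From the states of $R$, the cut differs from $\Hg$ only in that $i$ may stop the game for a payoff of at most $c$. He gains nothing by doing so. Hence $\pi$ is an $\eps$-SPE of the cut from these states. By (A3), at every history ending in a state $s$, the owner of $s$ gets at least $\alpha(s)-o(1)$. By (\ref{eq:unsafe}) and Lemma~\ref{lem:basic}(b), each exit is played with probability $o(1)$.

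So for small $\eps$, the finite Markov chain induced by $\pi$ reaches a non-terminal recurrent class. The actions played in this class form an EC $D\subseteq R$, which $i$ wins by Claim~2. Every $s\in S(D)$ is the last state of a history from which the payoff is exactly $w(D)$. Therefore $w_{\iota(s)}(D)\ge\alpha(s)-o(1)$ on $S(D)$. There are finitely many ECs, so for small enough $\eps$ the EC $D$ is acceptable. This is the desired contradiction.
\end{pf}

\begin{pf}{Lemma~\ref{lem:raise}}
By Lemma~\ref{lem:gamma}, $\Gamma$ has an action at every state. For each bottom component $C$ of $\Gamma$, let $D_C$ be given by Lemma~\ref{lem:key}.

(A1) Follow an attractor in $\Gamma$ to $T\cup\bigcup_CS(D_C)$, and on reaching $S(D_C)$ follow the round-robin profile of $D_C$. This profile is pure and finite. Its payoff at a consistent history depends only on the last state $s$, and we call it $y(s)$. By Lemma~\ref{lem:plans}(c,d), $y(s)\in E_\alpha(s)$, so $y_{\iota(s)}(s)\ge\alpha(s)$. Along actions of $\Gamma$, $\mu$ is a submartingale. Also $\mu=r_i$ on $T$, and $\mu\le w_i(D_C)$ on $S(D_C)$. Hence $y_i\ge\mu$, and so $y_i\ge\alpha'$ on $S_i$. The profile is thus an $(\alpha',0)$-plan from every state.

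(A2) Take $\Lambda=\Gamma$. Each $D_C$ is acceptable for $\alpha'$, since $\alpha'\le\mu$ on $S_i$. The actions of $\Gamma$ outside $S_i$ remain safe, because $E_{\alpha'}\subseteq E_\alpha$ and the level there is unchanged. By this inclusion and Lemma~\ref{lem:schemes}(b) with $\beta=\alpha'$, every $y\in E_{\alpha'}(s')$ has $y_i\ge\mu(s')$. So for $s\in S_i$ and $a\in\Gamma\cap A(s)$, every vector of $E_{\alpha'}(a)$ gives $i$ at least $p_a\mu\ge\mu(s)\ge\alpha'(s)$. Thus $a$ is safe for $\alpha'$.

(A3) Fix an $\alpha'$-cut $\G[B,z]$. It is also an $\alpha$-cut. So it suffices to show that a finite $\eps$-SPE $\pi$ of the cut from $s\in S_i$ satisfies $u_i(\pi,s)\ge\gamma(s)-\kappa-o(1)$.

Define a finite profile $\rho$ of $\G$ that follows $\pi$ until some $b\in B$ is played. From the successor $s'$, it follows an $(\alpha',\eps)$-plan with payoff within $\eps$ of $z(b,s')$. By Lemma~\ref{lem:schemes}(b), we take this plan to be an $(\alpha,\eps)$-scheme against $i$ with value at most $z_i(b,s')+\kappa+4\eps$.

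At a history containing no action of $B$, the payoffs of $\rho$ and $\pi$ differ by at most $\eps$. So (C1) holds there up to $o(1)$, by (A3) for $\alpha$. An inner deviation from $\rho$ yields at most $2\eps$ more than the corresponding deviation in the cut, so it gains at most $4\eps$. Hence $\rho$ is an $(\alpha,o(1))$-scheme against $i$, and
\[
\gamma(s)-o(1)\le\val_i(\rho,s)\le\val_i(\pi,s)+\kappa+4\eps\le u_i(\pi,s)+\kappa+5\eps,
\]
as required.
\end{pf}

\begin{pf}{Lemma~\ref{lem:assemble}}
Let $\delta=\eps/4$. For each player $j$ and state $s$, fix a $\delta$-optimal scheme $\rho^{j,s}$ against $j$. The profile $\pi$ always follows a \emph{current scheme}, directed against a \emph{target} player. It starts with any of the fixed schemes from the initial state. Suppose that a player $j$ leaves the support of the current scheme and the play moves to $s'\in S$. Then $\pi$ switches to $\rho^{j,s'}$ in two cases:
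\begin{itemize}
\item $j$ is not the target;
\item $j$ is the target, and the value of the current scheme at the new history exceeds $\gamma_j(s')+2\delta$. We call this a \emph{restart}.
\end{itemize}
Otherwise $\pi$ keeps the current scheme. Its value depends only on the current state and its memory, so $\pi$ is finite. Since the current scheme began, only its target has left its support. So it is $(\alpha,\delta)$-content at the current history.

We claim that if the target at $h$ is $j$, then $\val_j(\pi,h)$ is at most the value of the current scheme at $h$. Fix a strategy of $j$ against $\pi_{-j}$, and note that the target remains $j$. Let $V_n$ be the value of the current scheme after $n$ steps, or the payoff of $j$ if the play has ended. Then $V_n$ is a supermartingale in $[0,1]$, and each restart lowers it by at least $\delta$. So the expected number of restarts is at most $1/\delta$, and almost surely there are finitely many.

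On almost every infinite play, the limit set in the product of $\G$ with the memory of $\pi$ is therefore an EC without restarts. If $j$ wins the play, he can stay in this EC and win almost surely against the current scheme, so eventually $V_n=1$. Thus his payoff is almost surely at most $\lim_nV_n$, whose expectation is at most $V_0$. This proves the claim.

Finally, take any history $h$, with current scheme $\rho$, and a pure deviation of any player $j$. As long as $j$ stays in the support, $\pi$ coincides with $\rho$. In particular $u(\pi,h)=u(\rho,h)$. Suppose that $j$ first leaves the support at a history $h'$ ending in $s$, by an action $a$. By the switching rule, the claim, Lemma~\ref{lem:schemes}(a) and (C1), from $h'$ he gets at most
\[
p_a\gamma_j+2\delta\le\gamma_j(s)+2\delta\le\alpha(s)+2\delta\le u_j(\rho,h')+3\delta .
\]
So the deviation yields at most $3\delta$ more than the inner deviation that reverts to $\rho$ at these histories. By (C2), its total gain is at most $4\delta=\eps$.
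\end{pf}

\begin{pf}{Theorem~\ref{thm:counter}}
Suppose that $\pi$ is an $\eps$-SPE. In both games every state is reachable from every other. Let $P_k$ be the probability, under $\pi$, that the play ends with $e_k$. A statement ``at $s$'' refers to every history ending in $s$.

\emph{The game $\G_A$, with $\eps<1/4$.} At $\back$, $u_1\ge1/4-\eps>0$, since Player~1 can play $e_2$. At $\hub$, $u_2\ge1/4-\eps>0$, since Player~2 can always choose $\back$. By Lemma~\ref{lem:basic}(a), almost every infinite play is won by Player~2. It then visits $\back$ infinitely often, so almost surely it is also won by Player~1. No infinite play is won by both. Hence $\pi$ terminates almost surely from every history, and $u_1=u_2=3/4-P_2/2$.

At $\front$ this common payoff is at least $3/4-\eps$. At $\hub$ it is therefore at least $3/4-2\eps$, since Player~2 can move to $\front$. So $P_2\le4\eps$ at $\hub$, and from there the play reaches $\front$ with probability at least $1-4\eps>0$.

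Let Player~1 deviate by never ending the game. Every path from $\hub$ to $\front$ is then at least as likely as under $\pi$. By L\'evy's law, $\front$ is almost surely visited infinitely often. Player~1 gets $1$ instead of at most $3/4$, a gain larger than $\eps$.

\emph{The game $\G_B$.} We may assume $\eps=1/100$. As before, $u_1\ge1/3-\eps$ at $\back$, $u_2\ge1/2-\eps$ at $\hub$, and $u_3\ge1/2-\eps$ at $\post$. An infinite play either visits $\post$ infinitely often and is lost by Player~3, or it eventually alternates between $\hub$ and $\back$ and is lost by Player~1. By Lemma~\ref{lem:basic}(a), $\pi$ terminates almost surely from every history. Hence
\[
u_1=\tfrac23+\tfrac13(P_3-P_2),\qquad u_2=1-\tfrac12P_2-P_3,\qquad u_3=1-\tfrac12P_3 .
\]
The bound on $u_2$ gives $P_3\le0.51$ at $\hub$, and hence also at $\front$. So $u_3\ge0.745$ at $\front$, and $u_3\ge0.735$ at $\post$. Lemma~\ref{lem:basic}(b), with $\Delta=0.235$, now gives $P_3\le0.05$ at every history.

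At $\front$ we have $u_1\ge2/3-\eps$, so $P_2\le P_3+0.03\le0.08$ there, and hence also at $\post$. Thus $u_2\ge0.91$ at $\post$, and $u_2\ge0.9$ at $\hub$. It follows that $P_2\le0.2$ at $\hub$, so from there the play reaches $\post$ with probability at least $0.8$.

Let Player~1 deviate by never ending the game. From $\hub$, the play still reaches $\post$ with probability at least $0.8$. By L\'evy's law, almost surely it either ends with $e_3$ or visits $\post$, and hence $\front$, infinitely often. In both cases Player~1 gets $1$. Under $\pi$ he gets at most $2/3+0.05/3<0.7$, so he gains more than $\eps$.
\end{pf}

\end{document}
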